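\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Gb}{\bar G}
\newcommand{\Pd}{\mathfrak{P}_d}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tZ}{\tilde Z}

\begin{document}

\title{Convergence to equilibrium of randomized load balancing networks beyond decreasing hazard rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
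\maketitle

\begin{abstract}
Consider $N$ first-come first-served queues fed by a Poisson stream of rate $\lambda N$, in which each job joins the shortest of $d$ sampled queues. It has been conjectured that, as $N\to\infty$, the equilibrium queues become independent and distributed according to the invariant state of the hydrodynamic limit. The known proof for arbitrary loads requires a decreasing hazard rate, which makes the dynamics monotone. In this article the conjecture is proved under explicit conditions that allow non-monotone dynamics, with an error of order $N^{-1/2}$ for queue length probabilities. The invariant state is shown to be unique and, for finite-variance service times, to attract all hydrodynamic solutions with finite initial workload. For every $d$ and every $\lambda<1$, it suffices that the renewal density of the service distribution have total increase at most $1/2$. For $d=2$ and every $\lambda<1$, the results also cover all distributions with nondecreasing renewal density, Gamma distributions with shape at most $5$, lognormal distributions with $\sigma\ge1$, and shifted exponential distributions with shift at most $30\%$ of the mean. The proof rests on a bound, uniform in $N$ and in the initial state, on the total influence of one additional job.
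\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

In the $SQ(d)$ model, also called the supermarket model, jobs arrive at a bank of $N$ servers according to a Poisson process of rate $\lambda N$. Each job samples $d$ servers at random and joins the one holding the fewest jobs. Servers work in first-come first-served (FCFS) order, and service times are independent with a common distribution of mean one. The basic question is what a typical queue looks like in equilibrium when $\lambda<1$ and $d\ge2$ are fixed and $N$ is large.

For exponential service times, the answer is due to Vvedenskaya, Dobrushin and Karpelevich \cite{VDK} and Mitzenmacher \cite{Mit}. The fraction of queues with at least $\ell$ jobs converges to $\lambda^{(d^\ell-1)/(d-1)}$, the fixed point of a system of differential equations. For general service times, Bramson, Lu and Prabhakar \cite{BLP10} formulated the ansatz that any fixed number of equilibrium queues become independent, with a law determined by a fixed point equation. They proved it when the hazard rate is decreasing, and when the variance is finite and $\lambda$ is sufficiently small \cite{BLP12}. Their tail asymptotics \cite{BLP13} are conditional on it. Van Houdt \cite{VH} proved global attraction of the fixed point for hyperexponential service times, which also have decreasing hazard rates. The arguments that work at all loads use a partial order preserved by the dynamics. That order is lost if the hazard rate increases somewhere, because an older job may then be likely to finish sooner than a younger one.

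Aghajani and Ramanan \cite{AR} identified the hydrodynamic limit for general service times. Agarwal and Ramanan \cite{AgR}, whose article is our starting point, characterized its invariant states and proved uniqueness when $d=2$. On numerical evidence, they conjectured that the $N$-server stationary distributions converge to the invariant state for a much larger class than that of \cite{BLP12}. They pointed to the Gamma, lognormal and shifted exponential families as the ones suggested by data, and left open whether hydrodynamic solutions converge as time tends to infinity. For many-server queues with a common buffer, results of this kind appear in \cite{AKKR}. For the $SQ(d)$ model, we know of no published proof that the stationary distributions converge at all loads for any distribution whose hazard rate is not decreasing. This includes the two-stage Erlang distribution with $d=2$.

We prove the conjecture under either of two explicit conditions, one on the renewal density and one on the hazard rate. Theorem \ref{th-stat} gives uniqueness of the invariant state, asymptotic independence and a rate of convergence. Theorem \ref{th-attr} gives convergence of hydrodynamic solutions. Corollary \ref{cor-ex} shows that the conditions hold \emph{at every load} for a class that strictly contains the distributions with decreasing hazard rate. When $d=2$, this class includes substantial parts of all three families named above. We do not treat every service distribution. In particular, we make no claim about nearly deterministic service times at high load.

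The proof works directly with the $N$-server system. We follow one additional job until it is served by a server that would otherwise be idle. This step uses the coupling of adjacent states that Luczak and McDiarmid \cite{LM} used in the exponential case. For general service times the job leaves a trace, since it shifts the later completion times of that server. The main new step is an exact representation of this trace as a signed superposition of further additional jobs, with weights given by differences of renewal densities. Our conditions make the total weight less than one. The resulting estimate is then used in a generator comparison, as in Stein's method for mean-field models \cite{Ying}. As in \cite{Brav}, the comparison is based on the prelimit process.

\subsection{Organization of the Paper and Common Notation}

Section \ref{sec-model} describes the model and its hydrodynamic limit, and Section \ref{sec-main} states the results. Section \ref{sec-ex} verifies our conditions for specific distributions. Section \ref{sec-proof} deduces the theorems from a key estimate, which is proved in Section \ref{sec-key}. Appendix \ref{app} constructs an invariant state.

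We write $a\wedge b=\min(a,b)$ and $a^+=\max(a,0)$. Convolution on $[0,\infty)$ is denoted by $*$, and $\|\cdot\|_1$ is the $L^1$ norm. If $u$ is right-continuous and locally of bounded variation, $du=du^+-du^-$ is the Jordan decomposition of its Stieltjes measure. As in \cite{AgR},
\[
\Pd(x,y):=\sum_{k=0}^{d-1}x^ky^{d-1-k}.
\]
On $[0,1]^2$ this function is nondecreasing in each variable, bounded by $d$, and $d^2$-Lipschitz for the maximum norm.

\section{The Model and its Hydrodynamic Limit}\label{sec-model}

Throughout, $d\ge2$ and $\lambda\in(0,1)$, and the following assumption is in force.

\begin{assumption}\label{as-G}
The service distribution $G$ has a density $g$ and mean $1$.
\end{assumption}

Let $V$ denote a service time and put $\Gb=1-G$. For $x$ with $\Gb(x)>0$, define the hazard rate, the residual density and the mean residual life by
\[
h(x):=\frac{g(x)}{\Gb(x)},\qquad g_x(t):=\frac{g(x+t)}{\Gb(x)},\qquad m(x):=\frac1{\Gb(x)}\int_x^\infty\Gb(y)\,dy .
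\]
The renewal density is $u:=\sum_{n\ge1}g^{*n}$. The renewal process started from age $x$ has renewal density $u_x:=g_x+g_x*u$, so that $u_0=u$.

A server is either idle or described by its number of jobs $Q\ge1$ and the age of the job in service. Let $\X$ be the set of these states. For $z\in\X^N$, let $S_\ell(z)$ be the fraction of servers with at least $\ell$ jobs. Let $z+e_i$ be the state obtained by adding a job to server $i$; if $i$ is idle, the job starts service with age $0$.

Each arrival samples $d$ servers independently and uniformly, and joins the first sampled server of minimal length. This rule has the same law as uniform tie-breaking. If server $i$ has $q$ jobs, it therefore receives jobs at rate
\begin{equation}\label{eq-rate}
\alpha_i(z)=\lambda\Pd\big(S_q(z),S_{q+1}(z)\big)\le d\lambda .
\end{equation}
The resulting Markov process $Z$ on $\X^N$ is positive Harris recurrent \cite{FC,Bra}. We denote its stationary distribution by $\pi^N$.

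\begin{definition}\label{def-hydro}
A family $(\mu_t)_{t\ge0}$ of probability measures on $\X$, with tails $s_\ell(t):=\mu_t(Q\ge\ell)$, is a \emph{hydrodynamic solution} if $\mu_t$ is the law at time $t$ of a single FCFS queue with service distribution $G$ whose arrival rate at length $j$ is
\[
a_j(t):=\lambda\Pd\big(s_j(t),s_{j+1}(t)\big).
\]
A probability measure $\mu^*$, with tails $s^*_\ell$, is an \emph{invariant state} if $\mu_t\equiv\mu^*$ is a hydrodynamic solution.
\end{definition}

\begin{remark}
The rates are Lipschitz functions of the tails, so Picard iteration gives one solution for each $\mu_0$. The hydrodynamic equations of \cite{AR} are the forward equations of this queue, written for the measures $\nu_\ell(t,dx)=\mu_t(Q\ge\ell,\ \text{age}\in dx)$. When those equations have a unique solution, as is assumed in \cite{AgR}, the two descriptions agree. Our invariant states are then the physical invariant states of \cite{AgR}, namely those with $s^*_\ell\to0$. The proofs below use only Definition \ref{def-hydro}.
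\end{remark}

\section{Main Results}\label{sec-main}

Our conditions limit how much the renewal density, or the hazard rate, may increase.

\begin{assumption}\label{as-main}
At least one of the following holds.
\begin{enumerate}
\item[(a)] The renewal density has a right-continuous version that is locally of bounded variation on $(0,\infty)$. For some $t_*\in[0,\infty]$ it is nondecreasing on $(0,t_*]$, and
\begin{equation}\label{eq-Gamma}
\Gamma:=\int_{(0,t_*]}\big(1-e^{-(d-1)\lambda v}\big)\,du(v)+\int_{(t_*,\infty)}\big(1-e^{-d\lambda v}\big)\,du^+(v)<\frac12 .
\end{equation}
\item[(b)] For some $x_*<\infty$, the hazard rate is nondecreasing on $[0,x_*]$ and nonincreasing on $[x_*,\infty)$. With $h_*:=h(x_*)<\infty$ and $m_*:=m(x_*)$, there is $r\ge d\lambda$ such that
\begin{equation}\label{eq-haz}
2m_*\int_0^{x_*}e^{-rx}\Gb(x)\big(h_*-h(x)\big)\,dx<\int_0^\infty e^{-rx}\Gb(x)\,dx .
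\end{equation}
\end{enumerate}
\end{assumption}

Our first result concerns the stationary distributions. It needs no moment beyond the mean.

\begin{theorem}\label{th-stat}
Suppose Assumptions \ref{as-G} and \ref{as-main} hold. Then there is a unique invariant state $\mu^*$, and the following statements hold.
\begin{enumerate}
\item[(i)] There is $C=C(G,d,\lambda)<\infty$ such that, for all $N,\ell\ge1$,
\begin{equation}\label{eq-main}
\int\big|S_\ell^{\,d}-(s^*_\ell)^d\big|\,d\pi^N\le\frac{Ce^{d\lambda\ell}}{\sqrt N}.
\end{equation}
Moreover $s^*_\ell>0$, so $\int|S_\ell-s^*_\ell|\,d\pi^N=O(N^{-1/2})$ for each $\ell$.
\item[(ii)] For every $k$, the joint law of servers $1,\dots,k$ under $\pi^N$ converges in total variation to $(\mu^*)^{\otimes k}$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

The second result concerns the long-time behavior of the hydrodynamic limit.

\begin{theorem}\label{th-attr}
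Suppose Assumptions \ref{as-G} and \ref{as-main} hold and $\E V^2<\infty$. Let $(\mu_t)$ be a hydrodynamic solution with finite initial mean workload, that is,
\begin{equation}\label{eq-work}
\int_{\{Q\ge1\}}\big(Q+m(\mathrm{age})\big)\,d\mu_0<\infty .
\end{equation}
Then $\int_0^\infty|s_\ell(t)-s^*_\ell|\,dt<\infty$ for every $\ell$, and $\mu_t\to\mu^*$ in total variation as $t\to\infty$.
\end{theorem}

For many distributions, Assumption \ref{as-main} places no restriction on the load.

\begin{corollary}\label{cor-ex}
Assumption \ref{as-main} holds for every $\lambda\in(0,1)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d\ge2$ is arbitrary, and the total increase $du^+((0,\infty))$ of $u$ is at most $1/2$;
\item[(ii)] $d=2$, and $u$ is nondecreasing;
\item[(iii)] $d=2$, and $G$ is a Gamma distribution with shape $\alpha\in(0,5]$;
\item[(iv)] $d=2$, and $V-c$ is exponentially distributed for some $c\in[0,0.3]$;
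\item[(v)] $d=2$, and $G$ is lognormal with $\operatorname{Var}(\log V)=\sigma^2\ge1$.
\end{enumerate}
\end{corollary}

\begin{remark}
A decreasing hazard rate implies a nonincreasing renewal density \cite{Brown}, and the converse is false \cite{Yu}. Case (i) therefore contains the class treated in \cite{BLP12}. A phase-type distribution with two phases has $u(t)=1+(g(0)-1)e^{-bt}$ for some $b>0$. All such distributions are thus covered when $d=2$, and those with $g(0)\ge1/2$ are covered for every $d$.
\end{remark}

\begin{remark}
Poisson arrivals see the stationary distribution. Hence Theorem \ref{th-stat}(ii), with $k=d$, shows that the stationary waiting time converges in law to that of a job joining the shortest of $d$ independent queues with law $\mu^*$. Under Assumption \ref{as-main}, the tail bounds and the algorithm of \cite{AgR} for the invariant state also describe the limit of the $N$-server equilibria.
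\end{remark}

\section{Examples}\label{sec-ex}

In this section we prove Corollary \ref{cor-ex}. Case (i) follows from \eqref{eq-Gamma} with $t_*=0$, since the integrand is strictly less than one. From now on $d=2$. It suffices to check \eqref{eq-Gamma} with $\lambda=1$, or \eqref{eq-haz} with $r=2$.

\subsection{Nondecreasing and nearly nondecreasing renewal densities}

Suppose $u$ has bounded variation, so that $u(\infty)=1$. Integration by parts and Jensen's inequality give
\[
\Gamma_0:=\int_{(0,\infty)}(1-e^{-v})\,du(v)=1-\frac{\E e^{-V}}{1-\E e^{-V}}\le1-\frac1{e-1}<0.42 .
\]
If $u$ is nondecreasing, then $\Gamma=\Gamma_0$ for $t_*=\infty$. This proves (ii).

In general, let $v_-:=du^-((t_*,\infty))$, so that $du^+((t_*,\infty))=v_-+1-u(t_*)$. Since $e^{-v}-e^{-2v}\le1/4$,
\begin{equation}\label{eq-near}
\Gamma\le\Gamma_0+v_-+\tfrac14\,du^+((t_*,\infty))=\Gamma_0+\tfrac54v_-+\tfrac14\big(1-u(t_*)\big).
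\end{equation}

\subsection{Gamma distributions}

If $\alpha\le1$, the hazard rate is nonincreasing and (i) applies. Let $\alpha>1$. The Laplace transform of $u$ is $((1+s/\alpha)^\alpha-1)^{-1}$. If $\alpha$ is not an even integer, deforming the inversion contour onto the cut $(-\infty,-\alpha]$ gives
\begin{equation}\label{eq-ML}
u(t)=\sum_{|k|<\alpha/2}\zeta_ke^{\alpha(\zeta_k-1)t}+\frac1\pi\int_0^\infty w^{1/\alpha}e^{-\alpha(1+w^{1/\alpha})t}\,\frac{\sin(\pi\alpha)\,dw}{w^2-2w\cos(\pi\alpha)+1},
\end{equation}
where $\zeta_k=e^{2\pi ik/\alpha}$. For even $\alpha$, the last term is replaced by the increasing function $-e^{-2\alpha t}$. If $1<\alpha\le2$, then $u$ is nondecreasing and (ii) applies.

Let $2<\alpha\le5$ and $t_*:=1-1/\alpha$. Every $g^{*n}$ increases on $(0,t_*]$, and so does $u$. By Stirling's bound,
\[
u(t_*)\ge g(t_*)\ge\frac{\alpha\,e^{-1/(12(\alpha-1))}}{\sqrt{2\pi(\alpha-1)}} .
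\]
Both this lower bound and $\Gamma_0=1-((1+1/\alpha)^\alpha-1)^{-1}$ increase with $\alpha$. We bound $v_-$ by treating the terms of \eqref{eq-ML} separately. Put $a=\pi/\alpha$.

The terms $k=\pm1$ add up to $2e^{-2\alpha t\sin^2a}\cos(2a+\alpha t\sin2a)$. The derivative of this function has the sign of $-\sin\omega(t)$, where $\omega(t)=3a+\alpha t\sin2a$. We have $\omega(t_*)\ge\pi$: this is clear for $\alpha\le3$, and otherwise $\omega(t_*)\ge3\pi/5+\sqrt3$. Summing over the intervals $2j\pi\le\omega\le(2j+1)\pi$, $j\ge1$, bounds the decrease after $t_*$ by
\[
2\cos a\sum_{n\ge2}e^{-(n\pi-3a)\tan a}.
\]
Each $(n\pi-3a)\tan a$ increases in $a\in(0,\pi/2)$, so this bound increases with $\alpha$. At $\alpha=2.5$, $4$, $5$ it is less than $0.0003$, $0.0292$, $0.0738$, respectively.

The terms $k=\pm2$ occur only for $\alpha>4$. Their total variation after $t_*$ is at most $2e^{-2(\alpha-1)\sin^22a}/\sin2a<0.0093$.

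The last term of \eqref{eq-ML} tends monotonically to zero. Up to sign, it is an integral against part of a Cauchy distribution. Its variation after $t_*$ is therefore at most $\max_{\rho>0}\rho e^{-(\alpha-1)(1+\rho)}=e^{-\alpha}/(\alpha-1)$.

Inserting these bounds in \eqref{eq-near} gives the following table, which proves (iii).
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
range of $\alpha$&$\Gamma_0\le$&$v_-\le$&$u(t_*)\ge$&$\Gamma\le$\\ \hline
$(2,2.5]$&$0.242$&$0.136$&$0.734$&$0.48$\\
$(2.5,4]$&$0.307$&$0.084$&$0.770$&$0.47$\\
$(4,5]$&$0.329$&$0.090$&$0.896$&$0.47$\\ \hline
\end{tabular}
\end{center}

\subsection{Shifted exponential distributions}

Let $c\in(0,0.3]$, $\beta=1/(1-c)$ and $\rho=\beta c=\beta-1$. Then $u=0$ on $(0,c)$ and $u(c+t)=\beta p(t)$, where $p(t)=e^{-\beta t}$ on $[0,c]$ and $p(t)=1-\beta\int_{t-c}^tp(s)\,ds$ for $t\ge c$. Hence $|p'(t)|\le\beta\int_{t-c}^t|p'(s)|\,ds$ for $t>c$. Integrating over $(c,t)$ and letting $t\to\infty$ yields
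\[
(1-\rho)\int_c^\infty|p'(s)|\,ds\le\beta\int_0^cs|p'(s)|\,ds=1-(1+\rho)e^{-\rho}=:b .
\]
Since $p(\infty)-p(c)=b/(1+\rho)$, the total increase of $p$ is at most $b/(1-\rho^2)$. With $t_*=c$ we obtain
\[
\Gamma\le\beta(1-e^{-c})+\frac b{1-\rho}.
\]
The right-hand side increases with $c$ and is less than $0.492$ at $c=0.3$. This proves (iv).

\subsection{Lognormal distributions}

Let $\phi$ and $\bar\Phi$ be the standard normal density and tail, and put $H=\phi/\bar\Phi$. Recall that $H'(\xi)=H(\xi)(H(\xi)-\xi)$ and that $H(\xi)-\xi$ decreases from $\infty$ to $0$. If $x=e^{\sigma\xi-\sigma^2/2}$, then $\Gb(x)=\bar\Phi(\xi)$ and $h(x)=H(\xi)/(\sigma x)$. So $h$ is unimodal, and its peak corresponds to the solution $\xi_*$ of $H(\xi_*)-\xi_*=\sigma$. In particular, $\xi_*$ decreases with $\sigma$, and $\sigma\ge1$ implies $\xi_*\le-0.48$.

Let $K$ and $I$ be the integrals on the left and right of \eqref{eq-haz}, with $r=2$. We must show that $2m_*K<I$. We have
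\[
K\le p:=\int_0^{x_*}(h_*-h(x))\,dx=\frac{H(\xi_*)}\sigma+\log\bar\Phi(\xi_*)=\max_\xi\Big(\frac{H(\xi)}\sigma+\log\bar\Phi(\xi)\Big).
\]
Thus $p$ decreases with $\sigma$. On the other hand, $h_*$ increases when $\xi_*\le-0.48$, because $\partial_\sigma\log h_*=\sigma-\xi_*-1/\sigma$. Normal tables give the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\xi_*$&$p\le$&$h_*\le$&$G(x_*)/\Gb(x_*)\le$\\ \hline
$-0.48$&$0.141$&$1.384$&$0.462$\\
$-0.6$&$0.113$&$1.435$&$0.378$\\
$-0.9$&$0.063$&$1.701$&$0.226$\\ \hline
\end{tabular}
\end{center}

\emph{Case 1: $\xi_*\ge-0.9$.} The identity $\int_0^\infty(2+h)e^{-2x}\Gb\,dx=1$ gives $I\ge(1+K)/(2+h_*)$. It therefore suffices that $p\,(2m_*(2+h_*)-1)<1$. Since $\int_0^{x_*}\Gb\ge G(x_*)/h_*$,
\[
m_*\le1+\frac{G(x_*)}{\Gb(x_*)}\Big(1-\frac1{h_*}\Big).
\]
For $\xi_*\in[-0.6,-0.48]$ we get $m_*\le1.141$, and $0.141\,(2\cdot1.141\cdot3.435-1)<0.97$. For $\xi_*\in[-0.9,-0.6]$ we get $m_*\le1.156$, and $0.113\,(2\cdot1.156\cdot3.701-1)<0.86$.

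\emph{Case 2: $\xi_*\le-0.9$.} We use $m_*\le1/\bar\Phi(\xi_*)$ and
\[
I=\tfrac12\E(1-e^{-2V})\ge\tfrac12(1-e^{-2})\,\E(V\wedge1)\ge0.86\,\bar\Phi(\sigma/2).
\]
If $\sigma\le1.8$, then $2m_*K\le2\cdot1.226\cdot0.063<0.155<0.86\,\bar\Phi(0.9)\le I$. If $\sigma>1.8$, then $\xi_*<-1.7$ and $H(\xi_*)<0.1$, so $|\xi_*|>\sigma-0.1$. The bound $p\le H(\xi_*)/\sigma$ then gives $2m_*K\le2.2\,\phi(\sigma-0.1)/\sigma$. Since $H(y)\le y+0.8$ for $y\ge0$,
\[
\frac{2m_*K}I\le\frac{2.2}{0.86}\Big(\frac12+\frac{0.8}\sigma\Big)e^{\sigma^2/8-(\sigma-0.1)^2/2}.
\]
This expression decreases on $[1.8,\infty)$ and is less than $0.86$ at $\sigma=1.8$. This proves (v).

\section{Proofs of Theorems \ref{th-stat} and \ref{th-attr}}\label{sec-proof}

Assumptions \ref{as-G} and \ref{as-main} are in force in this section and the next.

\subsection{A reduction}

Fix $N,\ell\ge1$, $\varepsilon>0$ and $\bar s\in[0,1]$. Define
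\begin{equation}\label{eq-F}
f(z):=\big|S_\ell(z)^d-\bar s^{\,d}\big|,\qquad F(z):=\E_z\int_0^\infty e^{-\varepsilon t}f(Z_t)\,dt,
\end{equation}
and write $\nabla_iF(z):=F(z+e_i)-F(z)$. The following estimate is proved in Section \ref{sec-key}. Its constants do not depend on $\varepsilon$ or on $N$.

\begin{proposition}\label{prop-key}
There are $\theta>0$ and $C_0<\infty$, depending only on $G$, $d$ and $\lambda$, such that
\[
M:=\sup_{z,i}|\nabla_iF(z)|\le\frac{2e^{d\lambda\ell}}{\theta\lambda N}.
\]
Moreover, resetting the age of a busy server from $x$ to $0$ changes $F$ by at most $C_0(1+m(x))M$.
\end{proposition}

This allows us to compare the network with $N$ independent queues.

\begin{lemma}\label{lem-comp}
For every hydrodynamic solution $(\mu_t)$,
\[
\bigg|\int F\,d\mu_0^{\otimes N}-\int_0^\infty e^{-\varepsilon t}\int f\,d\mu_t^{\otimes N}\,dt\bigg|\le\frac{4d^2e^{d\lambda\ell}}{\theta\varepsilon\sqrt N}.
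\]
\end{lemma}

\begin{proof}
Let $P^0_t$ be the semigroup of the network without arrivals. The arrival rates are bounded, so variation of constants gives
\[
F=\int_0^\infty e^{-\varepsilon t}P^0_t\Big(f+\sum_i\alpha_i\nabla_iF\Big)dt .
\]
Thus the extended generator of $P^0$ maps $F$ to the bounded function $\varepsilon F-f-\sum_i\alpha_i\nabla_iF$.

Let $Y$ consist of $N$ independent copies of the queue in Definition \ref{def-hydro}, with lengths $Q_i(t)$. It is obtained from $P^0$ by adding the jumps $z\mapsto z+e_i$ at rates $a_{Q_i}(t)$. By Dynkin's formula,
\[
\E F(Y_0)-\E\int_0^\infty e^{-\varepsilon t}f(Y_t)\,dt=\E\int_0^\infty e^{-\varepsilon t}\sum_i\big(\alpha_i(Y_t)-a_{Q_i(t)}(t)\big)\nabla_iF(Y_t)\,dt .
\]
By \eqref{eq-rate}, the sum is at most $N\lambda d^2M\sup_j|S_j(Y_t)-s_j(t)|$ in absolute value. The coordinates of $Y_t$ are independent with law $\mu_t$. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, the supremum therefore has mean at most $2/\sqrt N$. Proposition \ref{prop-key} completes the proof.
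\end{proof}

From now on, $\mu^*$ is the invariant state constructed in Lemma \ref{lem-exist}. We call the single queue with arrival rates $\lambda\Pd(s^*_j,s^*_{j+1})$ the \emph{limit queue}.

\begin{lemma}\label{lem-erg}
For all $K<\infty$ and $\eta>0$ there is $t_0$ with the following property. If the limit queue starts with at most $K$ jobs and a residual service time of at most $K$, then its law at any time $t\ge t_0$ is within $\eta$ of $\mu^*$ in total variation.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-exist}, the limit queue regenerates when it empties, and its cycles have finite mean. The cycle length has a density, because it contains an exponential idle period. So the queue started empty converges to $\mu^*$ in total variation \cite[Chapter VI]{Asm}.

All arrival rates are positive, so a service begins at any given length with positive probability during a cycle. The queue therefore empties almost surely from each such state. From the initial states in the lemma, the first completion occurs by time $K$, after at most a Poisson number of arrivals with mean $d\lambda K$. The time to empty is thus tight, uniformly over these states, and the claim follows.
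\end{proof}

We also need tightness of the residual service time $R(t)$ of a server. Whatever its arrival rates, a server begins on average at most $C_1:=1+\int_0^1u$ services in an interval of length one. Hence
\begin{equation}\label{eq-res}
\Pp(R(t)>K)\le\Pp(R(0)>t+K)+C_1\sum_{n\ge0}\Gb(K+n).
\end{equation}
In a stationary system the first term can be removed by letting $t\to\infty$.

\subsection{Proof of Theorem \ref{th-stat}}

Apply Lemma \ref{lem-comp} with $\mu_t\equiv\mu^*$ and $\bar s=s^*_\ell$. Multiply by $\varepsilon$ and let $\varepsilon\downarrow0$. By positive Harris recurrence, $\varepsilon F\to\int f\,d\pi^N$ pointwise and boundedly. Since $\int f\,d(\mu^*)^{\otimes N}\le d/\sqrt N$, we obtain \eqref{eq-main} with $C=d+4d^2/\theta$. By Lemma \ref{lem-exist}, $s^*_\ell>0$, and $|S_\ell-s^*_\ell|\le(s^*_\ell)^{1-d}f$. This proves (i).

The proof of \eqref{eq-main} applies to any invariant state. All invariant states therefore have the same tails, and so are stationary laws of the same limit queue. By Lemma \ref{lem-erg}, they equal $\mu^*$.

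For (ii), note that the tails are monotone in $\ell$ and that $s^*_\ell\to0$. So (i) implies
\[
\delta_N:=\int\sup_\ell|S_\ell-s^*_\ell|\,d\pi^N\longrightarrow0 .
\]
Fix $\eta>0$. By (i) and \eqref{eq-res}, there is $K$ such that, for large $N$, the lengths and residual service times of servers $1,\dots,k$ are at most $K$ with $\pi^N$-probability at least $1-\eta$. Let $t_0$ be given by Lemma \ref{lem-erg}.

Start the network from $\pi^N$. Start $k$ limit queues from the states and residual service times of servers $1,\dots,k$, and let them evolve independently. Couple each with the corresponding server by using the same service times and thinning the same Poisson process of potential arrivals. By \eqref{eq-rate}, a disagreement occurs before $t_0$ with probability at most $kt_0\lambda d^2\delta_N$. The law of the $k$ servers at time $t_0$ is therefore within $(k+1)\eta+kt_0\lambda d^2\delta_N$ of $(\mu^*)^{\otimes k}$. Let $N\to\infty$ and then $\eta\downarrow0$. \qed

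\subsection{Proof of Theorem \ref{th-attr}}

Take $\bar s=s^*_\ell$. Any state can be reduced to the empty state $\emptyset$ by resetting all ages $x_i$ and then removing the jobs one at a time. Proposition \ref{prop-key} thus gives
\[
|F(z)-F(\emptyset)|\le M\sum_{i\text{ busy}}\big(Q_i+C_0(1+m(x_i))\big).
\]
By Lemma \ref{lem-exist}, $\mu^*$ also satisfies \eqref{eq-work}. Hence $|\int F\,d\mu_0^{\otimes N}-\int F\,d(\mu^*)^{\otimes N}|\le C_\ell$, with $C_\ell$ independent of $N$ and $\varepsilon$. Apply Lemma \ref{lem-comp} to $(\mu_t)$ and to $\mu^*$, and subtract. Letting $N\to\infty$, by the law of large numbers, and then $\varepsilon\downarrow0$, we obtain
\[
\int_0^\infty\big|s_\ell(t)^d-(s^*_\ell)^d\big|\,dt\le C_\ell .
\]
Since $s^*_\ell>0$, this proves the first assertion.

We also have $s_\ell(t+v)\le s_\ell(t)+d\lambda v$ for $v\ge0$. A deviation $|s_\ell(t)-s^*_\ell|>2\eta$ therefore forces a deviation larger than $\eta$ on an adjacent interval of length $\eta/(d\lambda)$. So $s_\ell(t)\to s^*_\ell$, and by monotonicity the convergence is uniform in $\ell$. The lengths are thus tight, and so are the residual service times, by \eqref{eq-res}. Coupling with the limit queue on $[t-t_0,t]$, as in the preceding proof, shows that $\mu_t\to\mu^*$ in total variation. \qed

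\section{Proof of the Key Estimate}\label{sec-key}

Since $0\le F\le1/\varepsilon$, the constant $M$ is finite. Let $M_0$ be the supremum of $|\nabla_iF(z)|$ over pairs $(z,i)$ with $i$ idle in $z$. We bound $M$ in terms of $M_0$, and then $M_0$ in terms of $M$.

We first compare the routing of one arrival, with a given sample, in the states $z$ and $z+e_i$. Let $q$ be the length of server $i$ in $z$. If the job joins $j\ne i$ in $z$, it also joins $j$ in $z+e_i$. If it joins $i$ in $z$, then in $z+e_i$ it joins either $i$ or a server $j\ne i$ of length $q$ or $q+1$. We call the latter event a \emph{deflection}. After a deflection, the two states differ by $e_j$. By \eqref{eq-rate}, deflections occur at rate
\begin{equation}\label{eq-defl}
\alpha_i(z)-\alpha_i(z+e_i)\le\lambda\big(\Pd(1,S_{q+1}(z))-S_{q+1}(z)^{d-1}\big)\le(d-1)\lambda .
\end{equation}
We also have
\begin{equation}\label{eq-src}
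\lambda N\,|f(z+e_i)-f(z)|\le\ind_{\{q=\ell-1\}}\,\lambda N\Big(\big(S_\ell(z)+\tfrac1N\big)^d-S_\ell(z)^d\Big).
\end{equation}
When $q=\ell-1$, the right-hand side is the rate of arrivals that sample $i$ and no other server of length below $\ell$. Such a job joins $i$ in $z$, and joins a server of length exactly $\ell$ in $z+e_i$.

\subsection{An additional job at a busy server}

\begin{lemma}\label{lem-busy}
$M\le M_0+e^{d\lambda\ell}/(\lambda N)$.
\end{lemma}

\begin{proof}
Let $i$ be busy in $z$. Run a lower system from $z$ and an upper system from $z+e_i$. Use the same arrivals, the same samples and the same successive service times at each server. The systems differ by one waiting job at one server, the \emph{host}, which changes at deflections. This remains true until the first time $\zeta\le\infty$ at which the host empties in the lower system. At that time they differ by a job of age $0$ at an otherwise idle server. By the strong Markov property, $|\nabla_iF(z)|$ is at most $M_0$ plus the expected integral over $[0,\zeta)$ of the absolute difference between the two values of $f$.

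Call the length of the host in the upper system the \emph{level}. At an arrival the level stays the same or increases by one. It decreases only at service completions of the host. By \eqref{eq-src}, the expected integral is at most $\E J/(\lambda N)$, where $J$ counts the jumps of the level from $\ell$ to $\ell+1$ before $\zeta$.

After such a jump, the level can return to $\ell$ only at a completion of the host. The host then has $\ell-1$ jobs in the lower system, none of which has received service. A given server is sampled at rate at most $d\lambda$. So with conditional probability at least $(\E e^{-d\lambda V})^{\ell-1}\ge e^{-d\lambda\ell}$, these jobs are all served before the host is sampled again, and $\zeta$ is reached. Hence $\E J\le e^{d\lambda\ell}$.
\end{proof}

\subsection{An additional job at an idle server}

Fix a server $i$. The \emph{frozen system} $\tZ$ evolves like the network, except that server $i$ never completes a service. It records the length of $i$ but not its age. When $i$ is busy, let $\tZ_t^{\,x}\in\X^N$ be the state obtained by giving $i$ the age $x$. Let $\tZ^{\,0}_t-e_i$ be the state left by a service completion at $i$, and put
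\[
D_t:=F(\tZ^{\,0}_t)-F(\tZ^{\,0}_t-e_i),\qquad\text{so that }|D_t|\le M .
\]
The next identity separates the service clock of $i$ from the rest of the network.

\begin{lemma}\label{lem-frozen}
Suppose $i$ is busy in $z$ with age $x$, and start $\tZ$ from $z$. Then
\begin{equation}\label{eq-frozen}
F(z)=\E\int_0^\infty e^{-\varepsilon t}\big(f(\tZ_t)-u_x(t)D_t\big)\,dt .
\end{equation}
In particular, resetting the age of $i$ to $0$ changes $F$ by at most $M\|u_x-u\|_1$.
\end{lemma}

\begin{proof}
Let $t_1<t_2<\cdots$ be a renewal process started from age $x$, independent of $\tZ$. The network can be taken to agree with $\tZ$ before $t_1$, at which time it is in the state $\tZ^{\,0}_{t_1}-e_i$. Therefore
\[
F(z)=\E\Big[\int_0^{t_1}e^{-\varepsilon t}f(\tZ_t)\,dt-e^{-\varepsilon t_1}D_{t_1}+e^{-\varepsilon t_1}F(\tZ^{\,0}_{t_1})\Big].
\]
Apply the same identity to the state $\tZ^{\,0}_{t_1}$, and iterate. Since $F$ is bounded and $\E\sum_ne^{-\varepsilon t_n}<\infty$, we obtain
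\[
F(z)=\E\Big[\int_0^\infty e^{-\varepsilon t}f(\tZ_t)\,dt-\sum_{n\ge1}e^{-\varepsilon t_n}D_{t_n}\Big].
\]
Independence gives \eqref{eq-frozen}. The last assertion holds because the law of $(\tZ,D)$ does not depend on $x$.
\end{proof}

Now let $i$ be idle in $z$, and start $\tZ$ from $z$. Let $T$ be the time of the first arrival to $i$. It is finite, since an idle server receives jobs at rate at least $\lambda$. Let $\tau\in[T,\infty]$ be the time of the first arrival that is a deflection for the pair $(\tZ_{t-},\tZ_{t-}+e_i)$. Both times are determined by the frozen system and its samples. By \eqref{eq-rate} and \eqref{eq-defl}, for all $y,v\ge0$,
\begin{equation}\label{eq-times}
\Pp(T\le y+v\mid T>y)\le1-e^{-d\lambda v},\qquad\Pp(\tau\le y+v\mid T>y)\le1-e^{-(d-1)\lambda v}.
\end{equation}
Define
\[
k(s):=u_T(s)-u(s)-g_T(s)\ind_{\{s<\tau-T\}},\qquad \Lambda:=\Gb(\tau)+\Gb(T)\|k\|_1,
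\]
with $k=0$ if $\Gb(T)=0$. The variable $\Lambda$ is the total weight of the additional jobs that replace the original one.

\begin{lemma}\label{lem-idle}
If $i$ is idle in $z$, then $|\nabla_iF(z)|\le1/(\lambda N)+M\,\E\Lambda$.
\end{lemma}

\begin{proof}
The network started from $z$ agrees with $\tZ$ up to time $T$. By Lemma \ref{lem-frozen}, applied at that time,
\begin{equation}\label{eq-lower}
F(z)=\E\Big[\int_0^\infty e^{-\varepsilon t}f(\tZ_t)\,dt-\int_T^\infty e^{-\varepsilon t}D_t\,u(t-T)\,dt\Big].
\end{equation}
Give the additional job in $z+e_i$ a service time $V$ independent of the frozen system. The network started from $z+e_i$ can be taken to equal $\tZ_t+e_i$, with age $t$ at server $i$, for $t<V\wedge\tau$. In each of three cases we use Lemma \ref{lem-frozen} and record the coefficient of $-e^{-\varepsilon t}D_t$, averaged over $V$.
\begin{itemize}
\item If $V<T$, the network agrees with $\tZ$ on $[V,T]$. The coefficient is $G(T)u(t-T)$.
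\item If $T<V<\tau$, its state at time $V$ is $\tZ^{\,0}_V$. The coefficient is $\int_T^{\tau\wedge t}g(v)u(t-v)\,dv$.
\item If $V>\tau$, its state at time $\tau$ is $\tZ^{\,\tau}_\tau+e_j$ for some $j\ne i$. Write the value of $F$ there as $F(\tZ^{\,\tau}_\tau)+\nabla_jF(\tZ^{\,\tau}_\tau)$. The first term gives the coefficient
\[
\ind_{\{t>\tau\}}\Gb(\tau)u_\tau(t-\tau)=\ind_{\{t>\tau\}}\Big(g(t)+\int_\tau^tg(v)u(t-v)\,dv\Big).
\]
\end{itemize}
We have $\Gb(T)u_T(t-T)=g(t)+\int_T^tg(v)u(t-v)\,dv$. The three coefficients therefore add up to $u(t-T)+\Gb(T)k(t-T)$. Subtracting \eqref{eq-lower}, we obtain
\begin{align*}
\nabla_iF(z)=\E\Big[&\int_0^{V\wedge\tau}e^{-\varepsilon t}\big(f(\tZ_t+e_i)-f(\tZ_t)\big)\,dt\\
&+e^{-\varepsilon\tau}\Gb(\tau)\nabla_jF(\tZ^{\,\tau}_\tau)-\Gb(T)\int_T^\infty e^{-\varepsilon t}D_t\,k(t-T)\,dt\Big].
\end{align*}
The second line is at most $M\Lambda$ in absolute value. The length of $i$ in $\tZ$ passes from $\ell-1$ to $\ell$ at most once. By \eqref{eq-src}, the first line therefore contributes at most $1/(\lambda N)$.
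\end{proof}

\subsection{The total weight is less than one}

It remains to prove a statement about a single renewal process.

\begin{lemma}\label{lem-contr}
There are $\theta>0$ and $C_0<\infty$ such that $\E\Lambda\le1-\theta$ for all random times $T\le\tau$ satisfying \eqref{eq-times}, and $\|u_x-u\|_1\le C_0(1+m(x))$ whenever $\Gb(x)>0$.
\end{lemma}

\begin{proof}
\emph{Case 1: Assumption \ref{as-main}(a) holds.} Decomposing at the first renewal gives $\Gb(x)u_x(s)=u(x+s)-\int_0^xg(y)u(x+s-y)\,dy$. Hence, for almost every $s>0$,
\begin{equation}\label{eq-id}
\Gb(x)\big(u_x(s)-u(s)\big)=\E\big[u(x+s)-u(x+s-(V\wedge x))\big]=\int_{(s,s+x]}\Gb(x+s-v)\,du(v).
\end{equation}
By Blackwell's theorem and dominated convergence, $\int_0^t(u-u_x)\to m(x)-1$ as $t\to\infty$. Since $|k|=2k^+-k$, it follows that
\begin{equation}\label{eq-mass}
\Lambda=1-\int_0^T\Gb(y)\,dy+2\Gb(T)\int_0^\infty k^+(s)\,ds .
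\end{equation}
For $s<(\tau-T)\wedge t_*$ we have $k(s)=(g_T*u)(s)-u(s)\le0$, because $u$ is nondecreasing on $(0,t_*]$. For the other $s$, we use $k\le u_T-u$ and \eqref{eq-id}, and substitute $y=T+s-v$. A point $v\le t_*$ then contributes only if $s\ge\tau-T$, that is, only if $\tau\le y+v$. Thus
\[
\Gb(T)\int_0^\infty k^+\le\int_0^T\Gb(y)\bigg(\int_{(0,t_*]}\ind_{\{\tau\le y+v\}}\,du(v)+\int_{(t_*,\infty)}\ind_{\{T\le y+v\}}\,du^+(v)\bigg)dy .
\]
By \eqref{eq-times}, the mean of the right-hand side is at most $\Gamma\,\E\int_0^T\Gb$. Since $\Pp(T>y)\ge e^{-d\lambda y}$, \eqref{eq-mass} yields $\E\Lambda\le1-\theta$ with
\[
\theta=(1-2\Gamma)\int_0^\infty e^{-d\lambda y}\Gb(y)\,dy .
\]

For the second claim, \eqref{eq-Gamma} and $u\ge0$ imply that $u$ has bounded variation on $[1,\infty)$. It is also integrable on $(0,1)$. Extending $u$ by zero to the negative axis, we get $\|u(\cdot-s)-u\|_1\le C(1+s)$ for a constant $C$. Integrating against $g_x(s)\,ds$ gives $\|u_x-u\|_1\le1+C(1+m(x))$.

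\medskip
\emph{Case 2: Assumption \ref{as-main}(b) holds.} Define
\[
w(x):=1-2m_*\big(h_*-h(x\wedge x_*)\big),\qquad W(x):=\frac1{\Gb(x)}\int_x^\infty\Gb(y)w(y)\,dy .
\]
Then $w$ is nondecreasing, $W'=hW-w$, and $W\le m$ with equality on $[x_*,\infty)$. Condition \eqref{eq-haz} says that $\theta:=\int_0^\infty e^{-rx}\Gb w\,dx>0$. By \eqref{eq-times}, the function $e^{rx}\Pp(T>x)$ is nondecreasing and at least one. The same is true of $e^{rx}$. Since $w$ changes sign at most once, from negative to positive,
\begin{equation}\label{eq-sign}
\E\int_0^T\Gb w\,dx\ge\theta\qquad\text{and}\qquad\theta\le W(0)\le1 .
\end{equation}

We claim that $W$ is nondecreasing. On $[x_*,\infty)$ this holds because $h$ is nonincreasing. On $[0,x_*]$, put $B=m_*-W$ and $A=(m_*h_*-1)+m_*(h_*-h)$. Since $m_*h_*\ge1$, the function $A$ is nonnegative and nonincreasing. We have $W'=A-hB$ and $B(x_*)=0$. Therefore
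\[
h(x)B(x)=\frac{h(x)}{\Gb(x)}\int_x^{x_*}\Gb A\,dy\le\frac{A(x)}{\Gb(x)}\int_x^{x_*}\Gb h\,dy\le A(x),
\]
which proves the claim. In particular, $W\le m_*$ on $[0,x_*]$.

Couple renewal processes started from ages $x$ and $0$, as in \cite{Brown}, so that they renew together at the smaller of their two hazard rates. Let $\mathcal N_t$ count the renewals up to time $t$ that occur in only one process. Let $y_1\ge y_2$ be the two ages at time $t$. The nonnegative process $W(0)\mathcal N_t+W(y_1)-W(y_2)$ has the following jumps:
\begin{itemize}
\item $W(y_2)-W(y_1)$ at a joint renewal;
\item $W(y_2)$ when only the younger process renews;
\item $2W(y_2)-W(y_1)$ when only the older process renews.
\end{itemize}
Using $W'=hW-w$, we find that its drift is
\[
w(y_2)-w(y_1)+2W(y_2)\big(h(y_1)-h(y_2)\big)^+ .
\]
If $h(y_1)>h(y_2)$, then $y_2<x_*$. In that case the last term is at most $2m_*(h(y_1\wedge x_*)-h(y_2))=w(y_1)-w(y_2)$. So the drift is never positive, and
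\[
\|u_x-u\|_1\le\E\mathcal N_\infty\le\frac{W(x)}{W(0)}-1\le\frac{m(x)}\theta .
\]
Finally, the triangle inequality gives $\Lambda\le\Gb(T)(1+\|u_T-u\|_1)$. By \eqref{eq-sign},
\[
\E\Lambda\le\frac{\E[\Gb(T)W(T)]}{W(0)}=1-\frac1{W(0)}\E\int_0^T\Gb w\,dx\le1-\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Lemmas \ref{lem-idle} and \ref{lem-contr} give $M_0\le1/(\lambda N)+(1-\theta)M$. Together with Lemma \ref{lem-busy}, this yields
\[
M\le\frac{2e^{d\lambda\ell}}{\lambda N}+(1-\theta)M .
\]
The first assertion follows because $M$ is finite. The second follows from Lemmas \ref{lem-frozen} and \ref{lem-contr}.
\end{proof}

\appendix
\section{Existence of an Invariant State}\label{app}

Existence is part of \cite[Theorem 3.3]{AgR}, where uniqueness of solutions to the hydrodynamic equations is assumed. We give a proof that needs only Assumption \ref{as-G} and supplies the additional properties used above. A \emph{cycle} of a queue is an idle period together with the following busy period.

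\begin{lemma}\label{lem-exist}
There is an invariant state $\mu^*$ with $s^*_\ell>0$ for all $\ell$, whose limit queue has cycles of finite mean. If $\E V^2<\infty$, then $\mu^*$ satisfies \eqref{eq-work}.
\end{lemma}

\begin{proof}
Given $1=s_0\ge s_1\ge\cdots\ge0$, put $a_j=\lambda\Pd(s_j,s_{j+1})$. Consider the queue with these arrival rates, modified to refuse arrivals at length $n$. Let $p^{(n)}_j$ be the mean time per cycle spent at length $j$, multiplied by $(1-\lambda)a_0$, so that $p^{(n)}_0=1-\lambda$. Every excursion above a length $j\ge1$ ends with the start of a service at length $j$. Hence, for $j<n$, the number $p_j:=p^{(n)}_j$ does not depend on $n$ and is a continuous function of $a_0,\dots,a_j$. Wald's identity for the work done in a cycle gives
\begin{equation}\label{eq-wald}
\sum_{1\le j<n}p_j+p^{(n)}_n=\sum_{0\le j<n}a_jp_j .
\end{equation}
The set of sequences $s$ is convex and compact in the product topology. By the Schauder--Tychonoff theorem, we may choose $s$ so that $s_\ell=(1-\sum_{j<\ell}p_j)^+$ for all $\ell$. In particular, $s_1=\lambda$.

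Suppose $s_n>0$. Then $p_j=s_j-s_{j+1}$ and $a_jp_j=\lambda(s_j^d-s_{j+1}^d)$ for $j<n$, and \eqref{eq-wald} becomes
\begin{equation}\label{eq-top}
p^{(n)}_n=s_n-\lambda s_n^d\ge(1-\lambda)s_n .
\end{equation}
If $s_{n+1}$ were zero, we would have $p_n\ge s_n$ and $a_n=\lambda s_n^{d-1}\in(0,1)$. Then \eqref{eq-wald}, with $n+1$ in place of $n$, would give $p^{(n+1)}_{n+1}=(1-a_n)(s_n-p_n)\le0$. This is impossible because $a_0,\dots,a_n>0$. Thus all $s_n$ are positive.

Let $b_j$ be the mean number of services per cycle that begin at length $j<n$, with the same normalization. Counting level crossings gives $b_1=a_0p_0+a_1p_1$ and $b_j=a_jp_j$ for $j\ge2$. Hence $\sum_jb_j\le\lambda$. If $\Pi$ is a Poisson process of rate $d\lambda$ independent of $V$, dominated convergence gives
\[
p^{(n)}_n\le\sum_{j<n}b_j\,\E\big[V\ind_{\{\Pi(V)\ge n-j\}}\big]\longrightarrow0 .
\]
By \eqref{eq-top}, $s_n\to0$, and so $\sum_jp_j=1$.

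A cycle of the unmodified queue reaches length $n$ with probability at most $a_{n-1}p_{n-1}/((1-\lambda)a_0)$, which tends to zero. The cycle is therefore finite, and its normalized mean occupation times are the $p_j$. So it has finite mean, and the stationary law $\mu^*$ of the queue has tails $s_\ell$. Thus $\mu^*$ is an invariant state.

Under $\mu^*$, services begin at length $j$ at rate $b_j$, and at total rate $\lambda$. The age of the job in service therefore has density $\lambda\Gb$, and $\int_0^\infty\lambda\Gb m\,dx=\lambda\E V^2/2$. Moreover, $\sum_{j\ge\ell}b_j=\lambda s_\ell^d$ for $\ell\ge2$. The queue length equals its value at the start of the current service plus the number of later arrivals. Hence
\[
\sum_{\ell=1}^ns_\ell=\int(Q\wedge n)\,d\mu^*\le\sum_jb_j\,(j\wedge n)+\frac{d\lambda^2}2\E V^2\le\lambda+\lambda\sum_{\ell=1}^ns_\ell+\frac{d\lambda^2}2\E V^2 .
\]
Since $\lambda<1$, the mean queue length is finite when $\E V^2<\infty$.
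\end{proof}

\end{document}
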